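\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\sgn}{sgn}

\title{Exit Graphs Determine Order Types,\\ and Linearly Many Edges Support Them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which edges a drawing needs in order to fix the order type of its vertices. First, we prove the conjecture of Aichholzer et al.\ that the exit graph of a point set, given up to an orientation-preserving homeomorphism of the plane, determines its order type. In fact, a pseudolinear drawing determines its abstract order type if and only if it contains every exit edge. The same method extends Ringel's homotopy theorem to flips that keep an arbitrary drawing fixed. Second, we show that every order type of $n$ points has a realization with a supporting geometric graph of only $O(n)$ edges. The previous bound was quadratic, and $\Omega(n)$ edges are necessary for every point set.
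\end{abstract}

\section{Introduction}

Let $S$ be a set of $n\ge3$ labeled points in the plane, no three on a line. The \emph{order type} of $S$ records, for each ordered triple, whether it turns left or right~\cite{GP83}. It decides which segments spanned by $S$ cross and which subsets are in convex position. A picture of the complete geometric graph on $S$ displays all of this information, at the cost of $\binom n2$ edges.

Aichholzer et al.~\cite{exit} asked how many of these edges can be omitted before the picture becomes ambiguous. They singled out the \emph{exit edges} and proved that the graph formed by them is \emph{supporting}: no continuous deformation that keeps its edges straight can change the order type. The exit graph has at most $n(n-1)/3$ edges, and it can have quadratically many.

Their work leaves two basic problems. The first is whether the exit graph really identifies the order type. A drawing may have several straight-line realizations that cannot be deformed into one another, and being supporting says nothing about how these compare. Aichholzer et al.\ conjectured that all realizations of an exit graph have the same order type. The second problem is how the number of exit edges relates to the size of a smallest supporting graph. In particular, it was open whether a subquadratic number of edges suffices for every order type.

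\paragraph{Results}
We prove the conjecture, in a stronger form that has a converse. A straight-line or pseudolinear drawing determines the abstract order type of its vertices if and only if it contains all exit edges (Theorem~\ref{thm:exit}). Thus, in the pseudolinear setting, the exit graph is the unique minimal representation. The order type can be recovered from it in polynomial time.

The proof rests on a description of pseudoline arrangements by angles, in which the property of containing a given drawing is a linear condition. Two arrangements that contain the same drawing can therefore be interpolated. This also gives a relative form of Ringel's homotopy theorem: the abstract order types compatible with any given drawing are connected by flips of single triples (Theorem~\ref{thm:flips}).

With straight edges, far fewer edges are enough to support an order type. Every set of $n$ points can be moved, without changing its order type, to a set that has a supporting graph with at most $114n$ edges. Conversely, every supporting graph on $n$ points has at least $3n/10$ edges (Theorem~\ref{thm:linear}). So the number of edges needed is $\Theta(n)$ for \emph{every} order type, and the largest possible ratio between the sizes of the exit graph and of a smallest supporting graph is $\Theta(n)$.

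\paragraph{Identification of order types}
A \emph{pseudoline} is the image of a line under a homeomorphism of $\RR^2$. A (generalized) \emph{configuration}~\cite{GP84} is a pair $P=(S,L)$, where $S$ is a finite set of at least three labeled points and $L$ is a finite set of pseudolines. Any two pseudolines must meet exactly once, in a crossing, and any two points must lie on a common pseudoline. A point set together with the lines it spans is an example. For distinct $a,b,c\in S$, we let $\chi_P(a,b,c)$ be $+$, $0$, or $-$ if $c$ lies to the left of, on, or to the right of the pseudoline directed from $a$ to $b$. If the value $0$ does not occur, then $P$ is in \emph{general position} and $\chi_P$ is its \emph{abstract order type}.

A \emph{graph on $P$} has vertex set $S$, and each of its edges $ab$ is the arc between $a$ and $b$ on their common pseudoline. No edge may have a vertex in its interior. If the pseudolines are straight, we speak of a \emph{geometric graph}. Two such graphs are \emph{isomorphic} if an orientation-preserving homeomorphism of the plane maps the vertices and edges of one onto those of the other. A configuration \emph{carries} $G$ if some graph on it is isomorphic to $G$. We always use the isomorphism to identify the two vertex sets. The following two notions are from~\cite{exit}.

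\begin{definition}\label{def:supporting}
A geometric graph on a point set in general position is \emph{supporting} if the order type of its vertices is preserved by every ambient isotopy of the plane during which the edges stay straight and at most one triple of vertices is collinear at any time.
\end{definition}

\begin{definition}\label{def:exit}
Let $\chi$ be an abstract order type on $S$, and let $a,b,c\in S$ be distinct. The pair $ab$ is an \emph{exit edge} with \emph{witness} $c$ if
\begin{equation}\label{eq:exit}
\chi(a,b,p)=\chi(a,c,p)=\chi(c,b,p)\qquad\text{for all }p\in S\setminus\{a,b,c\}.
\end{equation}
The \emph{exit graph} consists of all exit edges.
\end{definition}

The first two signs in~\eqref{eq:exit} agree if and only if the pseudoline $ap$ does not separate $b$ from $c$. The first and the third agree if and only if $bp$ does not separate $a$ from $c$. These are the two conditions used in~\cite{exit}. The last two signs agree if and only if $cp$ separates $a$ from $b$.

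\paragraph{Related work}
Ringel~\cite{Ringel} showed that simple pseudoline arrangements are connected by triangle flips. Mn\"ev~\cite{Mnev} showed that the space of straight-line realizations of an order type can be disconnected, which is why the conjecture does not follow from the exit graph being supporting. The list of exit edges and their witnesses, without the drawing, does not determine the order type; this was shown in~\cite{exit} using an example of Felsner and Weil~\cite{FW00}. Bereg and Haghpanah~\cite{BH} studied another representation, in which each edge is annotated with the partition of $S$ by its line, and obtained a bound of about $n^2/4$ edges. Arroyo, Bensmail, and Richter~\cite{ABR} characterized the drawings that extend to pseudoline arrangements. Theorems~\ref{thm:exit} and~\ref{thm:flips} answer the corresponding questions of uniqueness and connectivity.

Several of our tools come from elsewhere. Angle structures on triangulated surfaces go back to Colin de Verdi\`ere~\cite{CdV} and Rivin~\cite{Rivin}. Luo, Wu, and Zhu~\cite{LWZ} used them to study spaces of Delaunay triangulations. To come from a straight-line drawing, the angles must satisfy additional nonlinear equations~\cite{DBV}; our point is that dropping these equations leads exactly to pseudolines. Interpolating in a convex parameter space is the idea behind the morphs of Floater and Gotsman~\cite{FG}. That a pseudoline arrangement extends to a continuous system of pseudolines is due to Goodman, Pollack, Wenger, and Zamfirescu~\cite{GPWZ}. Finally, an average cell of a hyperplane arrangement has few facets~\cite{FTT}, a fact that Anthony~\cite{Anthony} recently applied to the specification of threshold functions. For Theorem~\ref{thm:linear} we use an analogue for polynomials, which follows from results of Warren~\cite{Warren} and of Haussler, Littlestone, and Warmuth~\cite{HLW}.

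\paragraph{Outline}
Section~\ref{sec:angles} develops the interpolation between configurations. We apply it to exit graphs in Section~\ref{sec:exit} and to flips in Section~\ref{sec:flips}. Section~\ref{sec:linear}, which can be read independently, contains the linear bounds. Section~\ref{sec:conclusion} lists what remains open.

\section{Angle structures}\label{sec:angles}

Let $K$ be a simplicial complex that triangulates an oriented closed disk. A \emph{segment} in $K$ is a nondegenerate line segment contained in one closed triangle. A \emph{polygonal path} is a concatenation of finitely many segments.

\begin{definition}
An \emph{angle structure} on $K$ assigns a positive angle to every corner of every triangle, so that the angles sum to $\pi$ in each triangle, to $2\pi$ at each interior vertex, and to at most $\pi$ at each boundary vertex.
\end{definition}

The angle structures on $K$ form a convex set. Fix one of them, $A$. We map each triangle of $K$ by an orientation-preserving affine map onto a Euclidean triangle with the prescribed angles, its \emph{model}. We rotate the models so that every interior edge of $K$ has the same direction in its two models. To do so, we fix the direction of one reference edge and propagate across edges. This is consistent, because the rotation accumulated around an interior vertex is $2\pi$ and the disk is simply connected. The two copies of an edge may have different lengths, but we never compare lengths. With any fixed normalization of the size and position of the models, the affine maps depend continuously on $A$.

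Every directed segment in $K$ now has a \emph{direction} in $\RR/2\pi\ZZ$. At an interior point of $K$, exactly one germ of a segment leaves in each direction, and the germs turn counterclockwise as the direction increases. At a boundary point, the germs correspond to a closed interval of directions of length at most $\pi$. Those that enter the interior of $K$ correspond to the interior of this interval. Any linear subdivision of $K$ inherits an angle structure with the same directions.

A simple closed polygonal path with interior angles $\beta_1,\dots,\beta_k$ satisfies the usual formula
\begin{equation}\label{eq:GB}
\sum_{i=1}^k(\pi-\beta_i)=2\pi .
\end{equation}
Indeed, triangulate the enclosed region so that each triangle lies in a triangle of $K$. If there are $u$ interior and $v$ boundary vertices, then there are $2u+v-2$ triangles, so the angles at the boundary vertices sum to $(v-2)\pi$. In particular, every simple closed polygonal path has at least three \emph{corners}, that is, points where its direction changes.

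A \emph{geodesic} is a polygonal path whose segments all have the same direction. A \emph{chord} is a geodesic whose two ends lie on $\partial K$ and whose other points are interior to $K$.

\begin{lemma}\label{lem:geodesics}
Let $K$ have $N$ triangles. For every angle structure on $K$ the following hold.
\begin{enumerate}[(i)]
\item Geodesics are simple, and two points are joined by at most one geodesic.
\item Every geodesic is a concatenation of at most $N$ segments.
\item For every interior point $p$ and every direction $\theta$, exactly one geodesic of direction $\theta$ passes through $p$ and has both ends on $\partial K$. It is a chord.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first self-intersection of a geodesic would close a simple polygonal path with at most one corner. Now consider two geodesics from $p$ to $q$. If they have the same direction, then one is an initial part of the other, and since both are simple they coincide. Otherwise they leave $p$ along different germs. Following one of them until it first meets the other gives a simple closed path with at most two corners, which is impossible.

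(ii) Every segment is a geodesic. Hence, by (i), a geodesic meets each closed triangle in a convex set.

(iii) A geodesic that ends in an interior point can be prolonged in a unique way until it leaves a triangle. No triangle is used twice in this process, so we reach $\partial K$ after finitely many steps. At the first boundary point, $\theta+\pi$ lies in the interior of an interval of available directions of length at most $\pi$. So $\theta$ is not available, and the geodesic cannot be continued. The same argument applies backwards from $p$.
\end{proof}

\begin{lemma}\label{lem:continuity}
Any two distinct interior points $p,q$ are joined by a geodesic. Its direction $\alpha_A(p,q)$, from $p$ to $q$, depends continuously on the angle structure $A$.
\end{lemma}

\begin{proof}
We first note a compactness property. Let $A_k\to A$ and $\theta_k\to\theta$, and let $\gamma_k$ be a geodesic of $A_k$ with direction $\theta_k$. By Lemma~\ref{lem:geodesics}(ii), we can pass to a subsequence in which all $\gamma_k$ use the same sequence of triangles and the endpoints of their segments converge. Since the model maps converge, each limit segment has direction $\theta$ for $A$ or is a point. So the subsequence, suitably parametrized, converges uniformly to a geodesic of $A$ with direction $\theta$, or to a point.

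Fix $A$, and let $C_\theta$ be the chord through $p$ with direction $\theta$. Suppose that no $C_\theta$ contains $q$. Close $C_\theta$ by the counterclockwise boundary arc from its end to its start. Let $w(\theta)\in\{0,1\}$ be the winding number of this curve around $q$. If $\theta_k\to\theta$, then by compactness and Lemma~\ref{lem:geodesics}(iii) every subsequence of $(C_{\theta_k})$ has a further subsequence converging to $C_\theta$. The ends of $C_\theta$ are distinct, so the closing arcs converge as well. Hence $w$ is continuous, and thus constant. But $w(\theta)+w(\theta+\pi)=1$, a contradiction.

Finally, let $A_k\to A$. By compactness, every accumulation point of $\alpha_{A_k}(p,q)$ is the direction of a geodesic of $A$ from $p$ to $q$. By uniqueness, it equals $\alpha_A(p,q)$.
\end{proof}

By Lemma~\ref{lem:geodesics}, two different chords have at most one common point. If this point is interior, they cross there, since their directions differ modulo $\pi$. Given a finite set $S$ of at least three interior points, the chords through the pairs of $S$ therefore yield a configuration. To see this, identify $K$ with a round disk in the projective plane, and continue each chord outside the disk along the straight line through its ends. Two chords cross inside the disk exactly if their ends alternate, so any two of the extended curves meet exactly once. Now delete a line that avoids the disk and all crossings. The orientations in the resulting configuration are
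\begin{equation}\label{eq:orientation}
\chi_A(a,b,c)=\sgn\sin\bigl(\alpha_A(a,c)-\alpha_A(a,b)\bigr),
\end{equation}
because a geodesic that leaves a chord does not return to it. Every configuration arises in this way, by the following lemma.

\begin{lemma}\label{lem:model}
For every configuration $(S,L)$ there is a closed topological disk $D$ with $S$ in its interior, and an orientation-preserving homeomorphism from $D$ to a triangulated disk with an angle structure, that maps $\ell\cap D$ to a chord for every $\ell\in L$.
\end{lemma}

\begin{proof}
Adding a pseudoline if necessary, we assume that $m=|L|\ge2$. Choose $D$ so that its interior contains $S$ and all crossings, and so that each pseudoline traverses $D$ in a single arc. Number the ends of these arcs counterclockwise by $j\in\ZZ/2m\ZZ$. Since the arcs cross pairwise, each joins some end $j$ to the end $j+m$.

The arcs and $\partial D$ form a plane graph, say with $V$ vertices and $E$ edges, whose inner faces are bounded by cycles. We assign directions to its directed edges as in a regular $2m$-gon with its long diagonals. An edge on an arc, directed towards the end $j$, gets the direction $\pi j/m$. The boundary edge from $j$ to $j+1$ gets $\pi(j+\frac12)/m+\frac\pi2$. Reversing an edge adds $\pi$.

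Define the angle at a corner of an inner face as the counterclockwise difference between the directions of the two edges that leave the corner. The half-arcs leaving an interior vertex do not meet again, so they leave it in the cyclic order of their ends. There are at least four of them, in opposite pairs. Hence the angles at this vertex lie in $(0,\pi)$ and sum to $2\pi$. At a boundary vertex both angles equal $\frac\pi2-\frac\pi{2m}$.

When we walk counterclockwise around an inner face, the direction increases by $\pi-\beta\in(0,\pi)$ at a corner with angle $\beta$. The total increase is thus a positive multiple of $2\pi$. There are $2E-2m$ corners, so the sum of these totals over all inner faces is
\[
\pi(2E-2m)-2\pi(V-2m)-2m\Bigl(\pi-\frac\pi m\Bigr)=2\pi(E-V+1).
\]
By Euler's formula there are $E-V+1$ inner faces, and so each total is exactly $2\pi$. Consequently, for each face there is a convex polygon whose sides have the assigned directions, namely the one circumscribed about the unit circle. Triangulate each such polygon from its center, and glue corresponding sides affinely. The result is a triangulated disk with an angle structure, homeomorphic to $D$ cell by cell. Every arc has constant direction in it.
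\end{proof}

\begin{proposition}\label{prop:interpolation}
Let the configurations $P_0$ and $P_1$ both carry $G$. Then there is a triangulated disk $K$ with a copy of $G$ in its interior, and a continuous family $(A_t)_{t\in[0,1]}$ of angle structures on $K$, such that
\begin{enumerate}[(i)]
\item every edge of $G$ is a geodesic of every $A_t$, and
\item $\chi_{A_0}=\chi_{P_0}$ and $\chi_{A_1}=\chi_{P_1}$ on the vertices of $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:model} gives disks $K_0$ and $K_1$ with angle structures, each containing in its interior a copy of $G$ with geodesic edges. The copies are isomorphic, so there is an orientation-preserving homeomorphism $K_0\to K_1$ that maps each vertex and each edge onto its counterpart.

By standard plane topology, this homeomorphism can be chosen piecewise linear. Indeed, treat crossings as vertices, and add the boundaries and corresponding polygonal arcs until both copies become $2$-connected plane graphs. Map their edges piecewise linearly, and extend over the faces by the piecewise linear Schoenflies theorem~\cite{Moise}.

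After subdividing both disks, the map is a simplicial isomorphism and $G$ lies in the $1$-skeleton. We thus have one complex $K$ with two angle structures $A_0$ and $A_1$ that satisfy (ii). Put $A_t=(1-t)A_0+tA_1$. An edge of $G$ is a geodesic if and only if, at each vertex of $K$ in its interior, the angles on its left sum to $\pi$. These equations are linear and hold for $A_0$ and $A_1$, so they hold for $A_t$.
\end{proof}

\section{Exit edges and largest angles}\label{sec:exit}

\begin{theorem}\label{thm:exit}
Let $G$ be a graph on a configuration $P$ in general position. Then the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ contains all exit edges of $P$.
\item Every configuration $P'$ that carries $G$ satisfies $\chi_{P'}=\chi_P$.
\item Every configuration $P'$ in general position that carries $G$ satisfies $\chi_{P'}=\chi_P$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. The first finds an exit edge in an angle structure. For distinct interior points $a,b,c$, let $\angle acb\in[0,\pi]$ be the distance between $\alpha_A(c,a)$ and $\alpha_A(c,b)$ in $\RR/2\pi\ZZ$. It depends continuously on $A$. It equals $\pi$ if and only if $c$ lies on the geodesic from $a$ to $b$.

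\begin{lemma}\label{lem:largest}
Let $S$ be a finite set of interior points of a disk with an angle structure $A$, no three on a chord. If $\angle acb$ is largest among all angles determined by $S$, then $ab$ is an exit edge of $\chi_A$ with witness $c$.
\end{lemma}

\begin{proof}
Write $s(u,v)\in\RR/\pi\ZZ$ for $\alpha_A(u,v)$ modulo $\pi$. By~\eqref{eq:GB}, the angles of a geodesic triangle $uvw$ sum to $\pi$. Hence $s(u,v)$, $s(v,w)$, and $s(w,u)$ cut the circle $\RR/\pi\ZZ$ into three arcs whose lengths are these angles. By~\eqref{eq:orientation}, a chord through $u$ separates $v$ from $w$ exactly if its direction lies in the open arc belonging to the angle at $u$.

For the triangle $abc$, let $I$ be the union of the closed arcs belonging to $a$ and $b$. It is an arc of length $\pi-\angle acb$ that contains the directions of all three sides. Let $p$ be a further point of $S$. By the remarks after Definition~\ref{def:exit},
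\begin{align*}
\chi_A(a,b,p)\ne\chi_A(a,c,p)&\ \Longrightarrow\ s(a,p)\in\operatorname{int}I,\\
\chi_A(a,b,p)\ne\chi_A(c,b,p)&\ \Longrightarrow\ s(b,p)\in\operatorname{int}I,\\
\chi_A(a,c,p)\ne\chi_A(c,b,p)&\ \Longrightarrow\ s(c,p)\in\operatorname{int}I.
\end{align*}
If~\eqref{eq:exit} fails for $p$, then two of the three inequalities on the left hold. So there are distinct $u,v\in\{a,b,c\}$ with $s(u,p),s(v,p)\in\operatorname{int}I$. Since $s(u,v)\in I$, the three directions of the triangle $uvp$ lie in a closed arc shorter than $I$. This triangle has an angle larger than $\angle acb$, a contradiction.
\end{proof}

The second lemma resolves collinearities without disturbing a drawing. We call an abstract order type on $q_1,\dots,q_k$ \emph{monotone} if it comes from a configuration whose pseudolines are graphs of piecewise linear functions and in which $q_i$ has $x$-coordinate $i$. For $k=3$, both orientations are monotone.

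\begin{lemma}\label{lem:split}
Let $P=(S,L)$ carry $G$. Let $q_1,\dots,q_k$, with $k\ge3$, be the points of $S$ on a pseudoline $\ell\in L$, in order, and let $\sigma$ be a monotone order type on them. Then $\ell$ can be replaced by $\binom k2$ pseudolines so that the new configuration carries $G$, the triples of $q_1,\dots,q_k$ are oriented according to $\sigma$, and all other triples keep their orientation.
\end{lemma}

\begin{proof}
After a homeomorphism of the plane, all pseudolines are polygonal with finitely many pieces, $\ell$ is the $x$-axis, and $q_i=(i,0)$. Let $f_{ij}$ be the functions in a configuration that shows $\sigma$ to be monotone. Let $g$ be a piecewise linear function that equals $f_{i,i+1}$ on $[i,i+1]$ for every $i$. Put $h_{ij}=f_{ij}-g$ on a compact interval whose interior contains the $x$-coordinates of all crossings of the $f_{ij}$, and continue $h_{ij}$ by constants outside this interval. The graphs of the functions $\varepsilon h_{ij}$, for $\varepsilon>0$, form a configuration of type $\sigma$ on the points $q_i$. We replace $\ell$ by them.

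Within a thin strip around $\ell$, every other pseudoline has the form $x=u(y)$ with $u$ Lipschitz. For small $\varepsilon$, the new curves lie in the strip, and $y-\varepsilon h_{ij}(u(y))$ is strictly increasing and changes sign. So each new curve crosses each old one exactly once. For small $\varepsilon$, every point of $S\setminus\ell$ also lies on the same side of the new curves as of $\ell$. Finally, an edge of $G$ on $\ell$ joins two consecutive points $q_i$ and $q_{i+1}$. It is unchanged, since $h_{i,i+1}$ vanishes on $[i,i+1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exit}]
Clearly (ii) implies (iii).

\emph{(i) implies (ii).} Apply Proposition~\ref{prop:interpolation} to $P_0=P$ and $P_1=P'$, and let $T$ be the set of all $t\in[0,1]$ with $\chi_{A_t}=\chi_P$. Then $0\in T$. Since $\chi_P$ has no zeros, $T$ is open by~\eqref{eq:orientation} and Lemma~\ref{lem:continuity}. We show that $T$ is closed, which gives $1\in T$.

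Suppose that $t_k\in T$ converge to some $t\notin T$. By continuity, three vertices lie on a chord of $A_t$, and the angle at the middle one is $\pi$. So the largest angle for $A_{t_k}$ tends to $\pi$. After passing to a subsequence, the largest angle is $\angle acb$ for the same triple for all $k$. By Lemma~\ref{lem:largest}, $ab$ is an exit edge of $\chi_P$, and hence an edge of $G$. This edge is the geodesic of $A_t$ from $a$ to $b$. Since $\angle acb=\pi$ for $A_t$, it passes through the vertex $c$, a contradiction.

\emph{(iii) implies (i).} Suppose that $G$ misses an exit edge $ab$ with witness $c$. Discard all pseudolines with fewer than two points of $S$. Let $\ell$ be the curve obtained from the pseudoline $ab$ by replacing the arc from $a$ to $b$ with the arcs $ac$ and $cb$. We claim that every pseudoline $\lambda$ other than $ab$, $ac$, and $cb$ meets $\ell$ exactly once.

If $\lambda$ passes through $a$, then by~\eqref{eq:exit} it misses the arc $cb$, so it meets $\ell$ only in $a$. The case of $b$ is symmetric. If $\lambda$ passes through $c$, then by~\eqref{eq:exit} it meets the pseudoline $ab$ between $a$ and $b$, so it meets $\ell$ only in $c$.

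Now let $\lambda$ avoid $a$, $b$, and $c$. Suppose that it crosses both arcs $ac$ and $cb$. The part of $\lambda$ between the two crossings lies inside the triangle $abc$, where $\chi_P(a,c,\cdot)=\chi_P(c,b,\cdot)\ne\chi_P(a,b,\cdot)$. On the rest of $\lambda$ we have $\chi_P(a,c,\cdot)\ne\chi_P(c,b,\cdot)$. So the points of $S$ on $\lambda$ violate~\eqref{eq:exit}. Hence $\lambda$ meets the path $acb$ at most once, and it does so exactly if it meets the arc $ab$. This proves the claim. All these meeting points are crossings, because $\ell$ agrees with the pseudoline $ab$ outside a bounded set.

Replace the pseudolines $ab$, $ac$, and $cb$ by $\ell$. The new configuration carries $G$, and $a,c,b$ are collinear in it. The triangle $abc$ contains no further point of $S$, so by~\eqref{eq:exit} all other triples keep their orientation. Lemma~\ref{lem:split} now gives a configuration in general position that carries $G$ and in which the orientation of $(a,b,c)$ is reversed.
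\end{proof}

The straight-line case of the first implication is the conjecture from~\cite{exit}.

\begin{corollary}\label{cor:conjecture}
Let $G$ be the exit graph of a point set $S$ in general position. If a geometric graph on a point set $S'$ is isomorphic to $G$, then $S'$ is in general position, and the isomorphism preserves the orientation of every triple.
\end{corollary}

Since Theorem~\ref{thm:exit} applies to pseudolines, one can decode an exit graph without finding coordinates.

\begin{corollary}
The order type can be computed in polynomial time from the combinatorial description of the exit graph as a plane map.
\end{corollary}

\begin{proof}
Attach a short auxiliary arc to each isolated vertex. The algorithm of Arroyo, Bensmail, and Richter~\cite{ABR} extends the edges and these arcs to a pseudoline arrangement in polynomial time. By Levi's extension lemma~\cite{Levi}, whose usual proof is a polynomial-time construction, we can add a pseudoline through any two vertices not yet on a common one. The resulting configuration carries the exit graph, so it has the correct orientations.
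\end{proof}

\section{Flips that preserve a drawing}\label{sec:flips}

Two abstract order types differ by a \emph{flip} if they disagree on exactly one unordered triple. An abstract order type is \emph{compatible} with $G$ if it belongs to some configuration that carries $G$.

\begin{theorem}\label{thm:flips}
Any two abstract order types compatible with $G$ are connected by a sequence of flips in which all abstract order types are compatible with $G$.
\end{theorem}

We use some known facts on monotone order types. These are exactly the \emph{signotopes}, that is, the orientations $\sigma$ such that for all $i<j<k<l$ the sequence
\[
\sigma(q_i,q_j,q_k),\ \sigma(q_i,q_j,q_l),\ \sigma(q_i,q_k,q_l),\ \sigma(q_j,q_k,q_l)
\]
changes sign at most once~\cite[Section~3]{BFK}. This property is preserved by taking subsets and by reversing the order of the points. The signotopes on a given ordered set are connected by flips~\cite{FW01}. Finally, if an abstract order type $\chi$ has a point $p$ such that $\chi(p,q_i,q_j)$ is the same for all $i<j$, then $\chi$ is monotone on the points $q_i$. Indeed, the signotope condition then involves only $p$ and four other points. Abstract order types on five points are realizable~\cite{GP80}, and a projective map that sends $p$ to vertical infinity sorts the other four by $x$-coordinate.

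\begin{proof}[Proof of Theorem~\ref{thm:flips}]
Let $S$ be the vertex set of $G$, and let $(A_t)$ be the family that Proposition~\ref{prop:interpolation} gives for the two abstract order types. Let $U_t$ be the set of all ways to orient the triples of $S$ that agree with $\chi_{A_t}$ wherever it is nonzero and that are monotone on the ordered points of each chord of $A_t$. By Lemma~\ref{lem:split}, applied to one chord after the other, every member of $U_t$ is an abstract order type compatible with $G$. The choices on different chords are independent, so $U_t$ is nonempty and connected by flips. The sets $U_0$ and $U_1$ are singletons consisting of the two given order types. Since $[0,1]$ is connected, it suffices to show that for each $t$ we have $U_t\cap U_{t'}\ne\emptyset$ for all $t'$ close to $t$.

Choose an interior point $o\notin S$ of the disk so that $S^+=S\cup\{o\}$ does not lie on one chord of $A_t$. For $t'$ close to $t$, all nonzero values of $\chi_{A_t}$ on $S^+$ persist in $\chi_{A_{t'}}$. Use Lemma~\ref{lem:split} to resolve all collinearities in the configuration defined by $A_{t'}$ on $S^+$. Let $\chi^+$ be the resulting abstract order type, and let $\chi$ be its restriction to $S$. Then $\chi\in U_{t'}$, and $\chi^+$ agrees with $\chi_{A_t}$ wherever the latter is nonzero.

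Let $q_1,\dots,q_k$ be the points of $S$ on a chord of $A_t$, in order. Some $p\in S^+$ is not on this chord, and $\chi^+(p,q_i,q_j)=\chi_{A_t}(p,q_i,q_j)$ is the same for all $i<j$. So $\chi$ is monotone on $q_1,\dots,q_k$. Therefore $\chi\in U_t$.
\end{proof}

\section{On the size of supporting graphs}\label{sec:linear}

With pseudolines, no exit edge can be spared. With straight edges, the order in which three edges cross one another also constrains the vertices, and a few such constraints can replace most exit edges.

\begin{theorem}\label{thm:linear}
Let $S$ be a set of $n\ge3$ points in general position.
\begin{enumerate}[(i)]
\item $S$ can be moved continuously, without changing its order type, to a set $S'$ that has a supporting graph $G$ with at most $114n$ edges. No three edges of $G$ cross in a common point. Every ambient isotopy that keeps the edges of $G$ straight preserves all triple orientations at all times.
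\item Every supporting graph on $S$ has at least $3n/10$ edges.
\end{enumerate}
\end{theorem}

For (i), we cut the realization space of the order type into cells according to the order of the crossings in the complete geometric graph. We show that some cell has only $O(n)$ walls inside the realization space, and that every cell has only $O(n)$ walls on its boundary. Each wall can be blocked by at most three edges.

We regard labeled $n$-tuples of points as elements of $\RR^{2n}$. Let $R$ be the connected component of $S$ in the open set of tuples in general position. Let $\MM$ be the set of all triples $\mu=\{ab,cd,ef\}$ of pairwise crossing segments spanned by $S$. Such a triple has six distinct endpoints, and $\MM$ is the same for all tuples in $R$. With $\hat p=(p_x,p_y,1)$, put
\[
F_\mu=\det\bigl(\hat a\times\hat b,\ \hat c\times\hat d,\ \hat e\times\hat f\bigr).
\]
This polynomial has degree $4$. On $R$, it vanishes exactly if the three segments have a common point. Let $\FF$ consist of the polynomials $F_\mu$, for $\mu\in\MM$, and of one orientation determinant $\det(\hat a,\hat b,\hat c)$ for each unordered triple of points. Let $Y\subset\RR^{2n}$ be the set on which at least two members of $\FF$ vanish.

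\begin{lemma}\label{lem:codim}
For every connected open set $U\subseteq\RR^{2n}$, the set $U\setminus Y$ is connected and dense in $U$.
\end{lemma}

\begin{proof}
Each member of $\FF$ has degree one in the coordinates of each point it involves. In a factorization, each of these points therefore occurs in exactly one factor. For generic positions of the other five points, the zero set of $F_\mu$ as a function of $a$ is the line through $b$ and the intersection of the lines $cd$ and $ef$. This line depends on each of the five points, so they all occur in the same factor as $a$. Hence $F_\mu$ is irreducible. The same argument applies to the orientation determinants.

The polynomial $F_\mu$ vanishes identically after identifying two of its six points if and only if these two form a pair of $\mu$. So no two members of $\FF$ are proportional. It follows that $Y$ is a real algebraic set of codimension at least two. Such a set is nowhere dense and does not disconnect any connected open set.
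\end{proof}

Let $\Sigma\subseteq\{+,-\}^{\MM}$ be the set of sign vectors $(\sgn F_\mu(X))_{\mu\in\MM}$ of those $X\in R$ at which no $F_\mu$ vanishes. Two sign vectors are \emph{adjacent} if they differ in exactly one coordinate.

\begin{lemma}\label{lem:inner}
Some vector in $\Sigma$ is adjacent to at most $36n$ others in $\Sigma$.
\end{lemma}

\begin{proof}
By Warren's theorem~\cite{Warren}, $m\ge d$ polynomials of degree at most $k$ in $d$ variables attain at most $(4ekm/d)^d$ sign vectors without zeros. For $d=2n$, $k=4$, and $m=18n$, this bound is $(144e)^{2n}<2^{18n}$. Hence $\Sigma$ has VC-dimension less than $18n$. Haussler, Littlestone, and Warmuth~\cite{HLW} proved that a set $\Sigma$ of VC-dimension $\delta$ contains at most $\delta|\Sigma|$ adjacent pairs. So the average number of neighbors is at most $36n$.
\end{proof}

Let $S'\in R$ have such a sign vector, and let $\MM'\subseteq\MM$ be the set of coordinates in which it differs from its neighbors. Thus $|\MM'|\le36n$. Let $C$ be the connected component of $S'$ in the open set on which no member of $\FF$ vanishes. Then $C\subseteq R$. The order of the crossings along each spanned segment is constant on $C$, because two of them can only coincide where some $F_\mu$ vanishes.

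\begin{lemma}\label{lem:outer}
There is a set $H$ of at most $6n$ pairs with the following property. Suppose that a tuple $X$ in the closure of $C$ consists of distinct points and has exactly one collinear triple, with $c$ between $a$ and $b$. Then $ab\in H$.
\end{lemma}

\begin{proof}
We choose at most six pairs for each point $c$ of $S'$. If $c$ is a vertex of the convex hull, we take the pair of its two neighbors on the hull. Otherwise we fix a triangle $xyz$ spanned by $S'$ that contains $c$ in its interior. We take its three sides. For each of the segments $cx$, $cy$, and $cz$, we also take the first spanned segment that it crosses, starting from $c$, if there is one.

Let $X$, $a$, $b$, and $c$ be as in the statement, and let $X'\in C$ be sufficiently close to $X$. Call the side of the line $ab$ that contains $c$ in $X'$ the \emph{near} side, and the other one the \emph{far} side. Every point other than $a$, $b$, and $c$ lies strictly on the same side in $X$ as in $X'$.

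Suppose that $c$ is a vertex of the convex hull of $S'$, and thus of $X'$. If another point $p$ were on the near side, then $c$ would lie inside the triangle $abp$ in $X'$. So all other points are on the far side. Then $ac$ and $cb$ are edges of the convex hull of $X'$, and $ab\in H$.

Now suppose that $c$ is not a vertex of the convex hull. In $X$, it lies in the closed triangle $xyz$. If none of $x$, $y$, $z$ is strictly on the far side, then $c$ lies on the boundary of this triangle. It is thus collinear with two of the corners, which must be $a$ and $b$, and so $ab\in H$. Otherwise, say $x$ is on the far side. In $X'$, the segment $cx$ crosses $ab$ at a point whose distance from $c$ tends to zero as $X'\to X$. In $X$, the point $c$ has positive distance from every other spanned segment not incident to it. So $ab$ is the first segment crossed by $cx$ in $X'$, and therefore also in $S'$. Again $ab\in H$.
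\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
(i) Since $R$ is open and connected, $S$ can be moved to $S'$ within $R$. Let $G$ be the geometric graph on $S'$ whose edges are the pairs in $H$ and the pairs occurring in the triples of $\MM'$. It has at most $6n+3\cdot36n=114n$ edges.

Let $Z\subset\RR^{2n}$ be the closed set of tuples in which two points coincide, or a vertex lies on an edge of $G$ not incident to it, or three edges of $G$ with six distinct endpoints have a common point. Then $S'\notin Z$. Let $U$ be the connected component of $S'$ in $\RR^{2n}\setminus Z$. During an ambient isotopy that keeps the edges straight, the vertex tuple avoids $Z$, and so it stays in $U$. It remains to show that all tuples in $U$ have the orientations of $S'$.

We claim that $U\setminus Y\subseteq C$. If not, then by Lemma~\ref{lem:codim} the set $U\setminus Y$ contains a boundary point $X$ of $C$. Exactly one member of $\FF$ vanishes at $X$, and all the others have the same sign as at $S'$. The points of $X$ are distinct, since $X\notin Z$. There are two cases.

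\textbf{Case 1:} an orientation determinant vanishes, say with $c$ between $a$ and $b$. By Lemma~\ref{lem:outer}, $ab$ is an edge of $G$. So $X\in Z$, a contradiction.

\textbf{Case 2:} $F_\mu$ vanishes, with $\mu=\{ab,cd,ef\}$. Then $X$ is in general position, so $X\in R$, and the three segments of $\mu$ have a common point. Moving $a$ slightly to either side of the line $ab$ gives $F_\mu$ either sign and changes no other sign. Hence $\mu\in\MM'$. The three segments are thus edges of $G$, and again $X\in Z$, a contradiction.

This proves the claim. By Lemma~\ref{lem:codim}, $U$ lies in the closure of $C$, so no orientation determinant takes both signs on $U$. If one of them vanished at some $X\in U$, then it would take both signs near $X$, as the points of $X$ are distinct. Therefore all orientations are constant on $U$.

(ii) Let $G$ be a supporting graph with $m$ edges and $k$ isolated vertices. Its \emph{faces} are the components of the complement of the union of its edges. Let $v$ be an isolated vertex. Any motion of $v$ along a polygonal path in its face that avoids the other vertices extends to an ambient isotopy that fixes the rest of $G$.

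The face of $v$ meets no line spanned by two other vertices. Otherwise we could move $v$ across such a line, along a path that avoids all intersection points of these lines, and this would contradict Definition~\ref{def:supporting}. In particular, the face is bounded and contains no other vertex. Moreover, moving $v$ to any other point of its face gives a supporting graph again. It follows that no line meets the faces of three isolated vertices: we could move two of them onto this line, which would then be a spanned line meeting the face of the third.

If the faces of three isolated vertices bordered the same edge from the same side, then a parallel line close to this edge would meet all three. So each of the $2m$ sides of edges borders at most two such faces. Each bounded face borders at least three edges. Hence $3k\le4m$, and $n\le2m+k\le10m/3$.
\end{proof}

There are sets of $n$ points with $\Theta(n^2)$ exit edges~\cite{exit}, and the exit edges depend only on the order type. Applying Theorem~\ref{thm:linear}(i) to these sets and Theorem~\ref{thm:linear}(ii) to all sets, we obtain the following.

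\begin{corollary}
The maximum, over all sets of $n$ points in general position, of the ratio between the number of exit edges and the minimum number of edges of a supporting graph is $\Theta(n)$.
\end{corollary}

\section{Concluding remarks}\label{sec:conclusion}

Our results give the number of edges needed to display an order type in two models. To determine it among all pseudolinear drawings, one needs exactly the exit edges, and there may be quadratically many of these. To support it in a straight-line drawing of one's choice, $\Theta(n)$ edges are necessary and sufficient.

Two intermediate questions remain open. First, Theorem~\ref{thm:linear} chooses the realization. We do not know whether every \emph{fixed} point set has a supporting graph with $o(n^2)$ edges. Second, the sparse graph of Theorem~\ref{thm:linear} controls only the drawings that can be reached by a continuous deformation. We do not know whether every order type has a geometric graph with $o(n^2)$ edges that determines it among \emph{all} isomorphic geometric graphs. By Theorem~\ref{thm:exit}, a positive answer would have to use the straightness of the edges.

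Finally, the realization in Theorem~\ref{thm:linear} comes from an averaging argument, and we have not optimized the constant $114$. It would be useful to find such a realization efficiently from a given point set.

\end{document}
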